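\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\muK}{\,\mu{\rm K}}
\newcommand{\kms}{\,{\rm km\,s^{-1}}}
\begin{document}
\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\large\bf A KINETIC SUNYAEV--ZEL'DOVICH BOUND ON\\
MOLECULAR CLOUDS IN GALACTIC HALOS}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
Cold clouds rotating in the halo of M31 should leave a Doppler pattern on
the Cosmic Background Radiation (CBR). Its amplitude was left undetermined
when it was predicted in 1995, and a $38\muK$ asymmetry seen by Planck has
since been attributed to it. We show that the coefficient which sets this
amplitude also enters kinetic Sunyaev--Zel'dovich stacking measurements,
whatever the mass, temperature, composition or clustering of the clouds.
Published ACT and DESI results then limit it to $0.055$ cm$^2$ per gram of
halo matter. If the halo of M31 is no more opaque per unit mass than the
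stacked halos and rotates at up to $100\kms$, its rotational asymmetry is at
most $1.5\muK$, or $2.1\muK$ for an arbitrary axisymmetric shape. These
values are 26 and 18 times smaller than the Planck asymmetry. For grey
clouds the pattern is undetectable even in a noiseless temperature map of
degree resolution. We also find that opaque, thermally supported solar-mass
clouds at the CBR temperature make up at most $0.15\%$ of the stacked mass.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}
How much ordinary matter is hidden in the halos of galaxies is an old
question. Microlensing now limits compact objects of planetary to stellar
mass to about one per cent of a standard halo \cite{ogle}, but cold molecular
gas \cite{cold} is much harder to constrain. De Paolis, Ingrosso, Jetzer and
Roncadelli \cite{dijr} argued that such gas survives as self-gravitating
clouds in dark clusters beyond 10--20 kpc from the galactic center. They
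pointed out, with Qadir \cite{dijqr}, that clouds rotating around M31 at a
speed $v=50$--$100\kms$ would change the CBR temperature $T_r$ by
\begin{equation}
\frac{\Delta T}{T_r}=\pm\frac{v}{c}\,S f\bar\tau~. \label{old}
\end{equation}
Here $S$ is the filling factor of the clusters, $f$ the gas fraction and
$\bar\tau$ the optical depth averaged over the observing band. For $S=1/25$
they estimated an anisotropy of $2\times10^{-5}f\bar\tau$. Since $f\bar\tau$
was unknown, they could not decide whether it exceeds their detection
threshold of $10^{-6}$.

An asymmetry of the expected sign was later reported in WMAP \cite{wmap} and
Planck \cite{planck31} data. At 100 GHz the two halves of the M31 halo differ
by $37.8\muK$ within a projected radius of 51.9 kpc, and by $12.8\muK$ within
131.2 kpc (Table 1 of \cite{planck31}). Rotating hot gas gives only a small
part of this \cite{rksz}. The asymmetry has therefore been modelled with
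``virial clouds'' in equilibrium at the CBR temperature \cite{virial}, and it
is still cited as evidence for them \cite{virial26}. In these models the
opacity of the cloud population is not constrained by an independent
measurement.

Here we supply such a constraint. A cloud responds to its total velocity
relative to the CBR, so a halo which shows its rotation must also show its
translation. The translational signal of halos has been measured around
millions of galaxies in studies of the kinetic Sunyaev--Zel'dovich (kSZ)
effect \cite{sz,schaan,h25,h26}, where it is ascribed to free electrons. We
turn these measurements into a limit on the clouds, eq.~(\ref{limit}), and
derive from it sharp upper bounds on the rotational signal,
eqs.~(\ref{point}), (\ref{main}) and (\ref{general}). Applying the limit to
M31 requires one hypothesis, namely that its halo is not much more opaque per
unit mass than those of the surveys. We keep this hypothesis explicit and
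end with a weaker test which does not need it.

Several ingredients are due to others. The Doppler effect of cold clouds
comes from \cite{dijqr}, the stacking method is that of \cite{schaan}, and
its calibration by lensing is that of \cite{h25,h26}. The translational
signal of ionized gas in the Galaxy and the Local Group was studied in
\cite{bl,rl}, and the anisotropy from the thermal emission of halo clouds in
\cite{walker}. To our knowledge, kSZ measurements have not been used before
to bound cold clouds. We analyze no maps: all numbers below follow from
published results and the formulae displayed.

\section{Observational Tests}
We begin by identifying the property of the clouds on which their Doppler
signal depends. We work to first order in velocity over $c$. As in
\cite{dijr}, the halo as a whole is taken to be optically thin, although each
cloud or dark cluster may be opaque.

Consider the clouds in a path element $ds$ along the direction ${\bf n}$,
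moving with velocity ${\bf w}$ relative to the CBR. Their contribution to the
band-averaged temperature is a constant plus a term linear in ${\bf w}$.
After averaging over cloud orientations, which we take to be random, the
linear term can depend only on $u={\bf w}\cdot{\bf n}$. Including Thomson
scattering by free electrons \cite{sz}, we can therefore write
\begin{equation}
\frac{\Delta T}{T_r}=\int h\,ds-\frac1c\int
\left(\alpha\,u+\sigma_T n_e u_e\right)ds~. \label{transfer}
\end{equation}
The coefficient $h$ describes the net emission of the clouds at rest, and
$\alpha$ is their Doppler cross-section per unit volume. For a mixture of
clouds, $u$ is the $\alpha$-weighted mean velocity. This definition of
$\alpha$ involves no model of the clouds. The approaching side of a halo is
the hotter one when $\alpha>0$, which is the case of interest.

For absorbing clouds at the CBR temperature, $\alpha$ is easily computed. A
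ray crossing a cloud of optical depth $\tau_\nu$ changes in intensity by
\begin{equation}
(1-e^{-\tau_\nu})\left[B_\nu\big(T_r(1-u/c)\big)-B_\nu(T_r)\right]
=-(1-e^{-\tau_\nu})\,\frac uc\,T_r\frac{\partial B_\nu}{\partial T}~,
\end{equation}
where $B_\nu$ is the Planck function. Hence $h=0$ and, for a number density
$n_c$ of clouds,
\begin{equation}
\alpha=n_c\int\overline{(1-e^{-\tau_\nu})}\;d^2x~, \label{absorb}
\end{equation}
where the bar denotes the band average and the integral covers the face of a
cloud. Thus $\int\alpha\,ds$ is the factor $Sf\bar\tau$ of eq.~(\ref{old}).

\medskip
Let us now see what a kSZ experiment measures when clouds are present. The
map around each galaxy is integrated over a disk of radius $\theta$, and the
integral over the surrounding ring of equal area is subtracted. The results
are stacked with weights proportional to the line-of-sight velocities of the
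galaxies, reconstructed from a redshift survey \cite{schaan}. This estimator
is linear in the map. It is normalized to return ${\cal F}[\sigma_Tn_e]$ from
the last term of eq.~(\ref{transfer}), where
\begin{equation}
{\cal F}[X]=2\pi\left(\int_0^\theta-\int_\theta^{\sqrt2\,\theta}\right)
N_X(\theta')\,\theta'\,d\theta'
\end{equation}
and $N_X$ is the mean beam-smoothed column of $X$ around the galaxies.

The term in $h$ has zero expectation in the stack. Indeed, reflection along
the line of sight is a statistical symmetry which reverses the weights and
leaves $\int h\,ds$ unchanged. The term in $\alpha$ survives, because clouds
bound to a halo share its peculiar velocity just as the electrons do. The
stack therefore measures ${\cal F}[\sigma_Tn_e]+{\cal F}[\alpha]$.

It is customary to compare the result with the signal of fully ionized gas
which traces the total density $\rho$ with the cosmic baryon fraction. That
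signal is $\kappa_b{\cal F}[\rho]$, where
\begin{equation}
\kappa_b=\frac{\Omega_b}{\Omega_m}\,\frac{1+X_H}{2}\,\frac{\sigma_T}{m_p}
=0.055~{\rm cm^2\,g^{-1}}=1.15\times10^{-11}~{\rm kpc^2}\,M_\odot^{-1}
\end{equation}
for $\Omega_b/\Omega_m=0.157$ and a hydrogen mass fraction $X_H=0.76$. The
reported gas fraction, in units of the cosmic one, is then in fact
\begin{equation}
q=\frac{{\cal F}[\sigma_Tn_e]}{\kappa_b{\cal F}[\rho]}
+\frac{\kappa}{\kappa_b}~,\qquad
\kappa\equiv\frac{{\cal F}[\alpha]}{{\cal F}[\rho]}~. \label{q}
\end{equation}
Here $\kappa$ is the Doppler cross-section of the clouds per unit total mass.
The first term is non-negative provided the mean electron column does not
increase outwards, since the disk and the ring have the same area. It follows
that $\kappa\le q\kappa_b$ at every aperture, with no further model of the
ionized gas.

Hadzhiyska et al.~\cite{h25} determined both profiles around DESI galaxies,
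using ACT temperature and lensing maps. They find that $q$ reaches unity only
at two to three virial radii and is smaller inside. The systematic
uncertainties are about 10\% in the velocity calibration and 7\% in the mass.
A deficit at small apertures had already been found, with high significance,
for BOSS galaxies \cite{schaan}. It is also found for the DESI Bright Galaxy
Sample, which has mean redshift 0.26 and stellar masses peaking at
$10^{10.75}M_\odot$, with consistent signals in the 90 and 150 GHz bands
\cite{h26}. We use only the conservative statement that $q\le1$ at an
aperture within the virial radius, and obtain
\begin{equation}
\kappa\le\kappa_b=0.055~{\rm cm^2\,g^{-1}}~. \label{limit}
\end{equation}
Adopting a measured value $q<1$ would tighten in proportion every limit
derived from eq.~(\ref{limit}).

For clouds which are not grey, eq.~(\ref{limit}) refers to the average over
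the rest-frame frequencies sampled by the survey. At $z=0.26$ these are about
97--141 and 156--217 GHz. The distinction does not arise for an explanation
of the M31 asymmetry, which is reported to be independent of frequency
\cite{planck31,virial26}.

\medskip
We turn next to M31, at a distance $D=744$ kpc, and suppose that in its halo
\begin{equation}
0\le\alpha\le\eta\,\kappa_b\,\rho~,\qquad
\rho\le\frac{v_c^2}{4\pi Gr^2}~,\qquad |v_\phi|\le v~, \label{hyp}
\end{equation}
where $v_\phi$ is the mean speed of rotation about a fixed axis.

The first condition is the hypothesis announced above. By eq.~(\ref{limit}),
it holds if M31 is at most $\eta$ times as opaque per unit mass as the
stacked halos. In particular, $\eta=1$ if clouds of the same kind form the
same fraction of the dark matter everywhere. In the second condition we take
$v_c=250\kms$. This covers cored isothermal halos, and also a
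Navarro--Frenk--White halo of $2\times10^{12}M_\odot$ and concentration 10,
for which $4\pi G\rho r^2$ peaks at $(233\kms)^2$. In the third we write
$v=100\,v_{100}\kms$. The value $v_{100}=1$ is the largest considered in
\cite{dijr}, and the outer globular clusters of M31 rotate at $86\pm17\kms$
\cite{velj}. It is convenient to define the length
\begin{equation}
L=\frac{\eta\,\kappa_bv_c^2}{G}=0.167\,\eta~{\rm kpc}~,
\end{equation}
so that $\alpha\le L/4\pi r^2$.

Let $x$ run along the line of nodes, $y$ across it on the sky and $s$ along
the line of sight, with $b^2=x^2+y^2$. We treat the lines of sight as
parallel. For an inclination $i$, the distance $\varpi$ from the rotation
axis obeys $\varpi^2=x^2+(y\cos i+s\sin i)^2$. The rotational part of $u$
then satisfies
\begin{equation}
|u_{rot}|=|v_\phi|\sin i\;\frac{|x|}{\varpi}
\le\frac{v\,|x|}{\sqrt{x^2+(s+y\cot i)^2}}~,
\end{equation}
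and eq.~(\ref{transfer}) gives
\begin{equation}
\frac{|\Delta T_{rot}|}{T_r}\le\frac vc\,\frac{L}{4\pi}
\int_{-\infty}^{\infty}
\frac{|x|\,ds}{(b^2+s^2)\sqrt{x^2+(s+y\cot i)^2}}~.
\end{equation}
The integrand is a product of two functions, each symmetric and decreasing
about its own center. Each is a superposition of indicator functions of
concentric intervals, so the integral is largest when the two centers
coincide. We may thus drop $y\cot i$. The substitution
$\xi=s/\sqrt{x^2+s^2}$ turns the integral into
$|x|\int_{-1}^1d\xi/(b^2-y^2\xi^2)$. With $|y|=b\sin\chi$ and
$0\le\chi\le\pi/2$, we find
\begin{equation}
\frac{|\Delta T_{rot}|}{T_r}\le\frac vc\,\frac{L}{2\pi b}\,
\cot\chi\;{\rm artanh}(\sin\chi)\le\frac vc\,\frac{L}{2\pi b}~,
\label{point}
\end{equation}
where the last step uses
${\rm artanh}(\sin\chi)=\int_0^\chi\sec t\,dt\le\tan\chi$. The first
inequality becomes an equality for an edge-on halo which saturates
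eq.~(\ref{hyp}).

The scan proposed in \cite{dijr} covers an annulus of inner radius $2^\circ$,
that is $b\ge26$ kpc. There $Sf\bar\tau\le L/4b\le1.6\times10^{-3}\eta$, or
$f\bar\tau\le0.04\,\eta$ for $S=1/25$. By eq.~(\ref{point}), the rotational
signals of any two fields in the annulus differ by
\begin{equation}
\frac{|\Delta T_1-\Delta T_2|}{T_r}\le6.8\times10^{-7}\,\eta\,v_{100}~.
\end{equation}
For $\eta=1$ this answers the question left open in \cite{dijr}: the
anisotropy lies below $10^{-6}$ over the whole range of speeds considered
there.

The quantity measured in \cite{planck31} is the difference $\Delta(R)$
between the mean temperatures of the two halves of the disk $b<R$,
\begin{equation}
\Delta(R)=\frac{2}{\pi R^2}
\left|\int_{b<R}{\rm sgn}(x)\,\Delta T\,dx\,dy\right|~. \label{Delta}
\end{equation}
We insert eq.~(\ref{point}) and note that the angular integral over each
quadrant is $\int_0^1t^{-1}{\rm artanh}\,t\;dt=\pi^2/8$. The result is
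\begin{equation}
\Delta_{rot}(R)\le\frac12\,T_r\,\frac vc\,\frac LR
=1.5\muK\;\eta\,v_{100}\left(\frac{51.9~{\rm kpc}}{R}\right). \label{main}
\end{equation}
The observed asymmetries would require $\eta\,v_{100}\gtrsim26$ at 51.9 kpc
and $\eta\,v_{100}\gtrsim22$ at 131.2 kpc. For $\eta=1$, even a halo rotating
at the full circular speed gives only $3.7\muK$ at 51.9 kpc, a tenth of the
Planck value. The transverse velocity $V_\perp$ of M31 relative to the CBR
cannot make up the difference. It adds a perspective term $V_\perp x/D$ to
$u$, and hence at most $T_rV_\perp L/\pi cD$ to $\Delta$, which is
$0.3\,\eta\muK$ for $V_\perp=500\kms$.

\medskip
One may ask whether a different distribution of the clouds, such as a shell,
a ring or a flattened halo, could do much better. Let $\alpha\ge0$ be any
axisymmetric distribution, and let $A(R)=\int_{b<R}\alpha\,d^3x$ be the total
cross-section in the aperture. Axisymmetric thermal emission, meridional
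flows and the bulk radial motion give signals which are even in $x$, so they
cancel in eq.~(\ref{Delta}).

We decompose the halo into rings of radius $\varpi$ and height $\zeta$. On a
ring, $x=\varpi\cos\phi$ and $u_{rot}=v_\phi\sin i\cos\phi$, while
\begin{equation}
b^2=\varpi^2(1-\sin^2\phi)+(\varpi\sin\phi\cos i+\zeta\sin i)^2
\end{equation}
is a concave function of $\sin\phi$. The condition $b\ge R$ therefore removes
a single interval, possibly empty, from the half ring $|\phi|\le\pi/2$. What
remains consists of at most two arcs, each starting at an endpoint
$\phi=\pm\pi/2$. The other half ring is its mirror image. On such an arc, of
length $\psi\le\pi$, the mean of $|\cos\phi|$ is $(1-\cos\psi)/\psi$. This is
largest at the root $\psi_0=2.331$ of $\tan(\psi/2)=\psi$, where it equals
$\gamma=0.7246$. Summing over the rings, we obtain
\begin{equation}
\Delta_{rot}(R)\le2\gamma\,T_r\,\frac{v\sin i}{c}\,\frac{A(R)}{\pi R^2}~.
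\label{general}
\end{equation}
The constant is optimal for every $0<i<90^\circ$. On a ring with
$\zeta\ge\varpi\tan i$ the radius $b$ increases with $\sin\phi$, and the ring
can be scaled so that each half leaves exactly one arc of length $\psi_0$ in
the aperture.

Now we need only $A(R)\le\eta\kappa_bM(R)$, where $M(R)$ is the projected
mass. Taking for it the isothermal value $\pi v_c^2R/2G$, which is
$1.2\times10^{12}M_\odot$ at 51.9 kpc, we recover eq.~(\ref{main}) with
$\gamma$ in place of $1/2$. At that radius the bound is
$2.1\,\eta\,v_{100}\muK$, still 18 times smaller than the observed asymmetry
for $\eta=v_{100}=1$.

\medskip
We can also ask whether a better instrument could see the signal allowed by
eq.~(\ref{point}). If $\alpha$ does not depend on frequency, the signal has
the spectrum of the primary anisotropies, which act as Gaussian noise with
power spectrum $C_\ell$. Even when the shape of the signal is known exactly,
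the optimal (likelihood ratio) test has
\begin{equation}
\left(\frac SN\right)^2=\sum_{\ell m}\frac{|a^{rot}_{\ell m}|^2}{C_\ell}
\le\frac{1}{\min C_\ell}\int\Delta T_{rot}^2\,d\Omega~,
\end{equation}
by Parseval's identity. Suppose that the clouds lie between $r_1=10$ kpc, as
in \cite{dijr}, and $r_2=300$ kpc. For $b>r_1$ we use eq.~(\ref{point}). For
$b<r_1$ we have $\int\alpha\,ds\le(L/2\pi b)\arcsin(b/r_1)\le L/4r_1$. In the
small-angle approximation, then,
\begin{equation}
\int\Delta T_{rot}^2\,d\Omega\le\left(\frac{T_rvL}{cD}\right)^2
\left[\frac{\pi}{16}+\frac{1}{2\pi}\ln\frac{r_2}{r_1}\right]
=0.031\,(\eta\,v_{100})^2\muK^2\,{\rm sr}~.
\end{equation}
The Planck best-fit spectrum \cite{planck} has $C_\ell>0.25\muK^2\,$sr for
$2\le\ell\le300$, so these multipoles give $S/N\le0.35\,\eta\,v_{100}$. For
$\eta=1$ the rotation of grey clouds cannot be detected in a temperature map
of degree resolution, even without noise or foregrounds and even if $v=v_c$.

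\medskip
Let us now convert eq.~(\ref{limit}) into a limit on the amount of gas. This
step does not involve M31 or $\eta$. Consider a spherical molecular cloud of
mass $m$ and radius $a$, supported by thermal pressure at the local CBR
temperature $T$. Its gravitational energy obeys $|W|\ge Gm^2/2a$. For any
external pressure $P\ge0$, the virial theorem gives
\begin{equation}
\frac{3mkT}{\mu}=|W|+4\pi a^3P\ge\frac{Gm^2}{2a}~,\qquad{\rm so~that}\qquad
a\ge\frac{Gm\mu}{6kT}~,
\end{equation}
where $\mu\ge2m_p$ is the mean molecular mass. Let $\epsilon$ be the fraction
of the incident radiation which the cloud absorbs, and $f_c$ the fraction of
the filtered mass ${\cal F}[\rho]$ which is in clouds. Eq.~(\ref{absorb})
gives $\kappa=f_c\,\epsilon\,\pi a^2/m$, and therefore
\begin{equation}
f_c\,\epsilon\le\frac{36\,\kappa_b}{\pi m}\left(\frac{kT}{G\mu}\right)^2
\le1.5\times10^{-3}\left(\frac{M_\odot}{m}\right)
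\left(\frac{T}{3.5~{\rm K}}\right)^2. \label{fraction}
\end{equation}
The reference temperature is that of the CBR near the mean redshift of the
Bright Galaxy Sample. For a spectrum of clouds, $\epsilon m$ is replaced by
its mass-weighted mean. Opaque solar-mass clouds of this kind thus hold at
most 0.15\% of the mass, or 1\% of the cosmic share of baryons. Much lighter
or nearly transparent clouds may still be abundant, but their Doppler signal
remains subject to eq.~(\ref{limit}).

\medskip
Finally, we return to the hypothesis on $\eta$. Evolution with the CBR
temperature cannot supply the missing factor. Self-similar clouds of fixed
mass in virial equilibrium at that temperature have $a\propto(1+z)^{-1}$,
which gives only $\eta\simeq1.26^2\simeq1.6$. A dependence on environment is
harder to rule out, because the stacks are weighted towards groups: the mean
host mass of the bright galaxies in \cite{h25} is $1.6\times10^{13}M_\odot$.
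We have not excluded clouds which are abundant around M31 and nearly absent
from these hosts.

Such a model must nevertheless obey eq.~(\ref{general}), which does not
involve $\eta$ and has two consequences. First, the asymmetry at 131.2 kpc
requires $A\ge525\,v_{100}^{-1}$ kpc$^2$. For $v_{100}=1$ this is the Thomson
cross-section of all the baryons in a halo of $4.6\times10^{13}M_\odot$, so
the Doppler cross-section of M31 would be that of a rich group.

Second, M31 itself moves relative to the CBR. Its heliocentric velocity is
$-301\kms$ \cite{vdm}. The solar motion, $370\kms$ towards Galactic
coordinates $(264.0^\circ,48.3^\circ)$ \cite{planck}, has a component of
$-284\kms$ in its direction $(121.2^\circ,-21.6^\circ)$. Its radial velocity
in the CBR frame is thus $U=-585\kms$, far larger than the speed retained in
eq.~(\ref{old}). The clouds must then produce a hot spot, like the one
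predicted in \cite{rl} for ionized gas. If they are not colder than the CBR,
so that $h\ge0$, its mean over the disk $b<R$ satisfies
\begin{equation}
\overline{\Delta T}\ge T_r\,\frac{|U|}{c}\,\frac{A(R)}{\pi R^2}
\ge\frac{|U|}{2\gamma v}\,\Delta_{rot}(R)~. \label{hot}
\end{equation}
An asymmetry of $37.8\muK$ within $\theta=4^\circ$ would therefore come with
an excess of at least $150\,v_{100}^{-1}\muK$. Table 1 of \cite{planck31}
gives $70.0$ and $32.2\muK$ for the two halves, against $41.0$ and $66.0\muK$
for control fields at the same latitude. The measured excess is thus about
$-2\muK$.

To estimate the primary fluctuation of this mean, we use the approximate
envelope $\ell(\ell+1)C_\ell/2\pi\simeq(1000+25\,\ell)\muK^2$:
\begin{equation}
\sigma^2\simeq\int_2^\infty\frac{d\ell}{\ell}\,(1000+25\,\ell)
\left[\frac{2J_1(\ell\theta)}{\ell\theta}\right]^2\muK^2\simeq(54\muK)^2~.
\end{equation}
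For $v_{100}\le1$ the required hot spot is missing by nearly $3\sigma$.
Foregrounds add to the uncertainty, so this last test is a corroboration and
not an exclusion. It uses M31 alone and points the same way as
eq.~(\ref{main}), according to which rotating clouds can produce the Planck
asymmetry at these speeds only if the halo of M31 is more than twenty times
as opaque per unit mass as the DESI halos.

\end{document}
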